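\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Ha}{\mathcal H^{n-1}}
\newcommand{\U}{\mathcal U}
\newcommand{\Sep}{\mathcal S}

\title[Minimal hypersurfaces in non-compact manifolds]{Minimal hypersurfaces in
non-compact manifolds by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Montezuma's theorem: a complete non-compact manifold
with a bounded strictly mean-concave domain, and with controlled geometry at
infinity, contains a closed embedded minimal hypersurface meeting that domain.
The domain yields an explicit subsolution of the Allen--Cahn equation. We minimize
the energy among the functions that a monotone iteration never carries above this
subsolution or below its negative.
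\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A complete non-compact manifold need not contain a closed minimal hypersurface.
In $\R^n$, for instance, the round spheres are barriers that exclude one.
Montezuma \cite{Mon} showed that a single bounded domain whose boundary bends the
opposite way is enough to restore existence, provided the geometry does not
degenerate too quickly at infinity.

Following \cite{Mon}, a complete manifold $N$ satisfies the
\textit{$\star_k$-condition} if, for some $p\in N$ and $R_0>0$,
\begin{equation*}
|\mathrm{Sec}_N|\le R^k\quad\text{and}\quad \mathrm{inj}_N\ge R^{-k/2}
\quad\text{on } B(p,R),\quad\text{whenever } R\ge R_0 .
\end{equation*}
By a \textit{strictly mean-concave domain} we mean the interior $\Omega$ of a
compact region with smooth non-empty boundary, whose mean curvature vector is
everywhere non-zero and points out of $\Omega$. The theorem we prove is the main
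result of \cite{Mon}. The restriction $n\ge3$ is implicit there, in the bound
on $k$.

\subsection*{Theorem A}
\textit{Let $(N^n,g)$ be a complete non-compact Riemannian manifold, $3\le n\le7$.
Assume that
\begin{itemize}
\item $N$ contains a bounded strictly mean-concave domain $\Omega$;
\item the $\star_k$-condition holds for some $k\le \frac{2}{n-2}$.
\end{itemize}
Then $N$ contains a closed embedded minimal hypersurface that meets $\Omega$.}

\medskip

The difficulty is to find a minimal hypersurface that meets $\Omega$ and whose
area is bounded by the geometry near $\Omega$ alone. Montezuma does this by
rebuilding the Almgren--Pitts theory for a width that counts only the slices
meeting $\overline\Omega$. The shortest earlier proof that we know is due to Song
\cite[Section 2]{Song}, who builds on Gromov \cite{Gro} and obtains a more general
dichotomy. It combines a constrained Plateau problem, the level set flow, a local
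min-max theorem with index bounds, approximation by bumpy metrics and a compactness
theorem. For manifolds of finite volume, Chambers and Liokumovich \cite{CL} localize
min-max by means of nested sweepouts, and Dey \cite{Dey} carries their argument
over to the Allen--Cahn equation.

Our proof has no sweepout deformations, min-max theorem, geometric flow or
perturbation of the metric. It consists of one explicit barrier and one
minimization, and it gives the following statement.

\subsection*{Theorem B}
\textit{Let $(M^n,g)$ be a closed Riemannian manifold, $3\le n\le 7$, and let
$\Omega\subset B(p,R)$ be a strictly mean-concave domain. Then $M$ contains a
connected closed embedded minimal hypersurface $\Sigma$ that meets $\Omega$ and
satisfies}
\begin{equation}\label{Lambda}
\Ha(\Sigma)\le\Lambda:=\sup_{0<s<R+1}\Ha\big(\{x:\operatorname{dist}(p,x)=s\}\big).
\end{equation}

This takes the place of \cite[Theorem B]{Mon}. That result also identifies the area
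with a modified Almgren--Pitts width, which we neither prove nor need.

The one deep result that we quote is the convergence theorem for Allen--Cahn
solutions of bounded energy and index (Theorem \ref{limit}). It plays the part that
Pitts' regularity theory plays in \cite{Mon}. It concerns an arbitrary given
sequence of solutions, and does not produce solutions, bound their energy or
force them to have an interface in $\Omega$.

Our tools have a history. Monotone iteration, and the search for a further solution
outside two invariant order intervals, are classical; see Amann \cite{Am}. Finding
critical points on the boundary of a basin of attraction is the method of Liu and
Sun \cite{LS}. The energy inequality in Lemma \ref{iteration} is the usual one for
convex splitting schemes, as in \cite{ES}. Our index bound is akin to the one for
least energy nodal solutions in \cite{BMPTW}. Hypersurfaces whose mean curvature has
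a sign are used to build Allen--Cahn barriers in \cite{BW} and \cite{GMN}. The
passage from Theorem B to Theorem A follows the idea of \cite{Mon}. What we add is
the observation that these tools together solve the localization problem.

\subsection*{Organization}
Section \ref{ideas} describes the argument, and Section \ref{prelim} recalls the
results we quote. In Section \ref{main} we state the main proposition and deduce
Theorem B. The proposition is proved in Sections \ref{barriersec} and
\ref{minsec}, and Theorem A in Section \ref{proofA}.

\section{Main ideas}\label{ideas}

Mean-concavity gives a strict subsolution $v$ of the Allen--Cahn equation, close to
$1$ well inside $\Omega$ and below $-1$ outside $\Omega$. Under an iteration that
preserves order and lowers energy, the conditions $u>v$ and $u<-v$ persist once
they hold, and they exclude each other. Let $\Sep$ be the set of functions that
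never reach either condition. We minimize the energy on $\Sep$.

The minimizer is a solution because $\Sep$ is invariant. Its energy is controlled
because the path given by the growing balls $B(p,t)$ must cross $\Sep$. Its index is
at most one because otherwise a loop of lower energy would join the two sides of
$\Sep$. Finally, it has an interface in $\Omega$ because otherwise the maximum
principle would place it above $v$ or below $-v$.

\section{Notation and preliminaries}\label{prelim}

Ambient manifolds are connected, and need not be orientable.

\subsection{The Allen--Cahn equation}
Let $M$ be closed. Put $W(s)=\frac12(1-s^2)^2$, so that $W'(s)=-2s(1-s^2)$ and
$W''(s)=6s^2-2$. For $\e>0$, the critical points of
\[
E_\e(u)=\int_M \frac{\e}{2}|\nabla u|^2+\frac{W(u)}{\e}
\]
are the solutions of
\begin{equation}\label{AC}
\e^2\Delta u=W'(u).
\end{equation}
The \textit{index} of a solution $u$ is the number of negative eigenvalues of
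$-\e^2\Delta+W''(u)$, counted with multiplicity. The one-dimensional solution
$\tanh(s/\e)$ has energy $\int_\R\cosh^{-4}=\frac43$.

The following is due to Hutchinson--Tonegawa \cite[Theorem 1]{HT},
Tonegawa--Wickramasekera \cite{TW}, Wickramasekera \cite{Wic} and Guaraco. See
\cite[Theorem A, Section 3 and Appendix B]{Gua} for closed manifolds and bounded
index.

\subsection{Theorem}\label{limit}
\textit{Let $M^n$ be closed, $3\le n\le7$. Let $u_j$ solve \eqref{AC} with
$\e=\e_j\to0$, and suppose that $\sup|u_j|$, $E_{\e_j}(u_j)$ and the index of $u_j$
are bounded. After passing to a subsequence, there is a smooth closed embedded
minimal hypersurface $\Gamma\subset M$, possibly empty or disconnected, such that}
\begin{enumerate}
\item[(i)] $\frac43\Ha(\Gamma)\le\liminf_j E_{\e_j}(u_j)$;
\item[(ii)] \textit{$|u_j|\to1$ uniformly on compact subsets of $M\setminus\Gamma$.}
\end{enumerate}

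\subsection{The monotonicity formula}
Suppose that $\mathrm{inj}(x)\ge s$ and that $|\mathrm{Sec}|\le s^{-2}$ on
$B(x,s/2)$. If $\Sigma$ is a properly embedded minimal hypersurface of this ball
and $x\in\Sigma$, then
\begin{equation}\label{mono}
\Ha(\Sigma\cap B(x,s/2))\ge c_n s^{n-1},
\end{equation}
with $c_n>0$ depending only on $n$. This is standard; see \cite{CM}. Indeed, for
$\varrho=\operatorname{dist}(x,\cdot)$, Hessian comparison gives
$\Delta_\Sigma(\varrho^2/2)\ge(n-1)(1-\varrho/s)$. By the divergence theorem,
$e^{(n-1)t/s}\,t^{1-n}\,\Ha(\Sigma\cap B(x,t))$ is then non-decreasing for
$0<t\le s/2$.

\section{Solutions with an interface in \texorpdfstring{$\Omega$}{Omega}}\label{main}

Until the end of Section \ref{minsec}, $M$, $\Omega$, $p$, $R$ and $\Lambda$ are as
in Theorem B. Replacing $\Omega$ by one of its components, we assume that it is
connected.

\subsection{Proposition}\label{prop}
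\textit{There is a compact set $K\subset\Omega$ such that, for every small $\e>0$,
equation \eqref{AC} has a solution $u_\e$ with $|u_\e|\le1$ and}
\begin{enumerate}
\item[(1)] \textit{$E_\e(u_\e)\le\frac43\Lambda+o(1)$ as $\e\to0$;}
\item[(2)] \textit{$u_\e$ has index at most one;}
\item[(3)] $\min_K|u_\e|\le\frac23$.
\end{enumerate}

\subsection*{Proof of Theorem B}
Apply Theorem \ref{limit} to $u_{\e_j}$, for some sequence $\e_j\to0$. By (1) and (i),
$\Ha(\Gamma)\le\Lambda$. By (3) and (ii), $\Gamma$ meets $K$. Let $\Sigma$ be a
component of $\Gamma$ that meets $K$. \qed

\section{The barrier}\label{barriersec}

This is the only place where mean-concavity is used.

\subsection{Lemma}\label{barrier}
\textit{There is a compact connected set $K\subset\Omega$ such that, for every small
$\e>0$, some $v\in C^\infty(M)$ satisfies}
\begin{enumerate}
\item[(a)] \textit{$\e^2\Delta v>W'(v)$ on $M$;}
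\item[(b)] \textit{$-2<v<1-\e^2$ on $M$, and $v<-1$ on $M\setminus K$;}
\item[(c)] \textit{$v>0$ at some point.}
\end{enumerate}

\begin{proof}
Let $\rho$ be the signed distance to $\partial\Omega$, positive in $\Omega$. The mean
curvature vector of $\partial\Omega$ is $-(\Delta\rho)\nabla\rho$, so $\Delta\rho>0$
on $\partial\Omega$. Fix $\delta>0$ so small that $\{0\le\rho\le4\delta\}$ is a
collar on which $\rho$ is smooth and $\Delta\rho\ge\delta$. The compact set
$K=\{\rho\ge\delta\}$ is a retract of $\Omega$, hence connected.

Let $\chi:\R\to\R$ be smooth and non-decreasing, with $\chi(s)=s$ for $|s|\le\delta$
and $\chi'(s)=0$ for $|s|\ge\frac32\delta$. Then $d=\chi(\rho-2\delta)$ is smooth on
$M$, takes the value $\delta$, and is at most $-\delta$ outside $K$. On
$\{|d|<\delta\}$ we have $|\nabla d|=1$ and $\Delta d\ge\delta$. Define
\[
z=\tanh(d/\e),\qquad v=z-\e^2 .
\]
Where $|d|\ge\delta$ we have $1-|z|\le2e^{-2\delta/\e}$. This gives (b) and (c) for
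small $\e$. For (a), compute
\begin{align*}
\e^2\Delta v&=(1-z^2)\big(\e\Delta d-2z|\nabla d|^2\big),\\
W'(v)&=-2z(1-z^2)-\e^2\big(4-6(1-z^2)\big)+O(\e^4),
\end{align*}
the second line being the Taylor expansion of $W'$ at $z$. Therefore
\[
\e^2\Delta v-W'(v)=4\e^2+(1-z^2)\Big[\e\Delta d-6\e^2+2z\big(1-|\nabla d|^2\big)\Big]
+O(\e^4).
\]
Where $|d|<\delta$, the bracket is at least $\e\delta-6\e^2$, which is positive for
small $\e$. Elsewhere the bracket is bounded and $1-z^2\le4e^{-2\delta/\e}$. In both
cases the right-hand side is at least $4\e^2-O(\e^4)>0$.
\end{proof}

\section{Minimizing on the separating set}\label{minsec}

Fix a small $\e$, and let $K$ and $v$ be given by Lemma \ref{barrier}. Let $X$ be the
set of Lipschitz functions $M\to[-2,2]$, with the topology of uniform convergence.
On $[-2,2]$ we have $W''\le22$. Put
\[
L=-\e^2\Delta+22,\qquad f(s)=22s-W'(s)=24s-2s^3,\qquad Tu=L^{-1}f(u).
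\]
A fixed point $u\in X$ of $T$ solves \eqref{AC}. It is smooth by elliptic regularity.
It satisfies $|u|\le1$ by the maximum principle, since $sW'(s)>0$ for $|s|>1$.

\subsection{Lemma}\label{iteration}
\textit{$T$ is a continuous odd map from $X$ to $X$, and}
\begin{enumerate}
\item[(a)] \textit{$Tu\le Tw$ whenever $u\le w$, and $Tv>v$;}
\item[(b)] \textit{$T(X)$ is relatively compact in $C^1(M)$;}
\item[(c)] \textit{$E_\e(Tu)\le E_\e(u)-\frac{11}{\e}\int_M(Tu-u)^2$ for every $u\in X$.}
\end{enumerate}

\begin{proof}
On $[-2,2]$ the function $f$ is odd, Lipschitz and non-decreasing, and $|f|\le32$.
By Schauder theory, $Tu\in C^2(M)$. By the maximum principle, $L^{-1}$ preserves weak
and strict inequalities, and $\sup|L^{-1}h|\le\frac1{22}\sup|h|$. Hence $T$ maps $X$
continuously into $X$ and preserves order. Also
$L(Tv-v)=\e^2\Delta v-W'(v)>0$, so $Tv>v$. The $W^{2,q}$ estimate for $L$, with
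$q>n$, gives (b).

For (c), let $w=Tu$, so that $-\e^2\Delta w+W'(u)=-22(w-u)$. The convexity of
$|\cdot|^2$ and the bound $W''\le22$ give
\begin{align*}
\e\big(E_\e(w)-E_\e(u)\big)
&\le\int_M\e^2\langle\nabla w,\nabla(w-u)\rangle+W'(u)(w-u)+11(w-u)^2\\
&=-11\int_M(w-u)^2. \qedhere
\end{align*}
\end{proof}

\subsection{The separating set}
Define
\[
\U=\{u\in X:\ T^ju>v\text{ on $M$ for some }j\ge0\},\qquad
\Sep=X\setminus\big(\U\cup(-\U)\big).
\]
These sets have three properties.
\begin{enumerate}
\item[(P1)] A connected subset of $X$ that misses $\Sep$ lies in $\U$ or in $-\U$,
and these two sets are disjoint.
\item[(P2)] If $u\in\U$, $w\in X$ and $w\ge u$, then $w\in\U$.
\item[(P3)] $\Sep$ is closed in $X$, $-\Sep=\Sep$ and $T(\Sep)\subset\Sep$.
\end{enumerate}
Indeed, $\U$ is open because $T$ is continuous and $M$ is compact. If $T^ju>v$, then
$T^{j+1}u\ge Tv>v$. So a function $u\in\U\cap(-\U)$ would satisfy $v<T^ju<-v$ for
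large $j$, contrary to Lemma \ref{barrier}(c). Thus $\U$ and $-\U$ are disjoint open
sets, which gives (P1). Property (P2) holds because $T$ preserves order. Finally,
$Tu\in\pm\U$ implies $u\in\pm\U$, and (P3) follows.

\subsection*{Proof of Proposition \ref{prop}}

\subsubsection*{\textbf{Step 1: $\Sep$ contains a function of controlled energy}}
Let $r=\operatorname{dist}(p,\cdot)$, and consider the continuous path in $X$ given by
\[
w_t=\tanh\frac{t-r}{\e},\qquad -1\le t\le R .
\]
Since $\max_Kr<R$, for small $\e$ we have $w_R>1-\e^2>v$ on $K$. Outside $K$ we have
$w_R>-1>v$. So $w_R\in\U$. Likewise $-w_{-1}\ge\tanh(1/\e)>1-\e^2>v$ on $M$, so
$w_{-1}\in-\U$. By (P1), $w_t\in\Sep$ for some $t$.

Since $|\nabla r|=1$ almost everywhere, the energy density of $w_t$ is
$\e^{-1}\cosh^{-4}((t-r)/\e)$. We use the coarea formula on $\{r<R+1\}$, and the
inequality $r-t\ge1$ on its complement, to obtain
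\[
\inf_{\Sep}E_\e\le E_\e(w_t)\le\frac43\Lambda+\frac{\mathrm{Vol}(M)}{\e\cosh^4(1/\e)}
=\frac43\Lambda+o(1).
\]

\subsubsection*{\textbf{Step 2: the infimum is attained by a solution}}
Let $u_j\in\Sep$ be a minimizing sequence. By (P3) and Lemma \ref{iteration}(c),
$Tu_j$ is also one. By Lemma \ref{iteration}(b), a subsequence of $Tu_j$ converges in
$C^1$ to a function $u\in X$. Then $u\in\Sep$ and $E_\e(u)=\inf_\Sep E_\e$. As
$Tu\in\Sep$, Lemma \ref{iteration}(c) forces $Tu=u$. Thus $u_\e:=u$ solves
\eqref{AC}, with $|u|\le1$, and Step 1 gives (1).

\subsubsection*{\textbf{Step 3: the index is at most one}}
Suppose that the first two eigenvalues of $-\e^2\Delta+W''(u)$ are negative. Let
$\phi_1>0$ and $\phi_2$ be corresponding orthonormal eigenfunctions. For small
$\tau>0$, the loop
\[
u+\tau(\cos\theta\,\phi_1+\sin\theta\,\phi_2),\qquad 0\le\theta\le2\pi,
\]
lies in $X$, and by Taylor's formula all its points have energy less than $E_\e(u)$.
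So it misses $\Sep$, and by (P1) it lies in $\U$ or in $-\U$. In the first case
$u\ge u-\tau\phi_1\in\U$. In the second case $-u\ge-(u+\tau\phi_1)\in\U$. Either
way (P2) contradicts $u\in\Sep$. This proves (2).

\subsubsection*{\textbf{Step 4: the interface meets $K$}}
Suppose that $|u|>\frac23$ on $K$. Since $K$ is connected and $-\Sep=\Sep$, we may
change the sign of $u$ and assume that $u>\frac23$ on $K$. Let $x$ be a point where
$u-v$ attains its minimum on $M$. As $u\notin\U$, we have $u(x)\le v(x)$. Outside $K$
we have $v<-1\le u$, so $x\in K$ and $\frac23<u(x)\le v(x)$. Now $W'$ is increasing on
$[\frac23,\infty)$, and Lemma \ref{barrier}(a) gives
\[
0\le\e^2\Delta(u-v)(x)<W'(u(x))-W'(v(x))\le0 .
\]
This contradiction proves (3). \qed

\section{Proof of Theorem A}\label{proofA}

Let $p$ and $R_0$ be as in the $\star_k$-condition, and write
$r=\operatorname{dist}(p,\cdot)$. Fix $R\ge\max\{R_0,1\}$ with $\Omega\subset B(p,R)$,
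and define $\Lambda$ by \eqref{Lambda}, computed in $N$. It is finite, because
$\{r=s\}$ lies in the image under $\exp_p$ of the sphere of radius $s$, and $\exp_p$ is
Lipschitz on bounded sets. Choose an integer $m>4\Lambda/c_n$, with $c_n$ as in
\eqref{mono}, and put $R_1=2^mR$.

\subsubsection*{\textbf{Step 1: passing to a closed manifold}}
Take a compact connected smooth region of $N$ whose interior contains
$\overline{B(p,R_1+1)}$, and let $M$ be its double. Give $M$ any smooth metric that
agrees with $g$ on one copy of this ball. A curve from $p$ of length less than
$R_1+1$ cannot leave the ball. So $B(p,R_1+1)$, the function $r$ on it, and the number
$\Lambda$ are the same in $M$ as in $N$. Theorem B gives a connected closed embedded
minimal hypersurface $\Sigma\subset M$ that meets $\Omega$, with
$\Ha(\Sigma)\le\Lambda$. It is enough to show that $\Sigma\subset B(p,R_1)$.

\subsubsection*{\textbf{Step 2: $\Sigma$ stays in the ball}}
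Suppose not. Being connected, $\Sigma$ then has a point at every distance from $p$
between $R$ and $R_1$. Let $a\in\{R,2R,\dots,2^{m-1}R\}$, and put
$s=(2a)^{-1/(n-2)}$, so that $s\le1\le a$. Since $k\le\frac2{n-2}$, the
$\star_k$-condition gives $|\mathrm{Sec}_N|\le s^{-2}$ and $\mathrm{inj}_N\ge s$ on
$B(p,2a)$.

Choose $x_i\in\Sigma$ with $r(x_i)=a+(i-\frac12)s$, for
$1\le i\le\lfloor a/s\rfloor$. The balls $B(x_i,s/2)$ of $N$ are pairwise disjoint and
lie in $\{a<r<2a\}$. There are at least $a/(2s)$ of them, so \eqref{mono} yields
\[
\Ha\big(\Sigma\cap\{a<r<2a\}\big)\ge\frac a{2s}\,c_ns^{n-1}=\frac{c_n}4 .
\]
Adding over the $m$ values of $a$, we get $\Ha(\Sigma)\ge mc_n/4>\Lambda$, a
contradiction. Hence $\Sigma\subset B(p,R_1)$, and $\Sigma$ is a closed embedded
minimal hypersurface of $N$ that meets $\Omega$. \qed

\end{document}
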